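\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand*{\be}{\begin{equation}}
\newcommand*{\ee}{\end{equation}}
\newcommand*{\cN}{\mathcal N}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cW}{\mathcal W}
\newcommand*{\re}{\mathrm{Re}\,}

\title{\boldmath The low-frequency end of the energy-frequency diagram of the (1+1)-dimensional $\Phi^4$ oscillon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy-frequency diagram of the $\Phi^4$ standing waves has been reported to break at the frequencies $\omega_0/n$, where $\omega_0$ is the mass threshold. The evidence consists of three numerical fragments, of which only the first has an analytic description. We prove the fragmentation for all sufficiently large $n$ and obtain the fragments in closed form. Throughout each interval $\omega_0/(n+1)<\omega<\omega_0/n$, except for narrow end layers, we construct an exact solution with fundamental frequency $\omega$, an explicit core and uniformly small wings. Its energy is
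$\frac43\sqrt{\omega_0^2-n^2\omega^2}+\frac43\sqrt{\omega_0^2-(n-1)^2\omega^2}$,
with a relative error $O(1/n)$. We also classify the cores of low-energy standing waves with thin wings as $\omega\to0$. It follows that the above energy is asymptotically the lowest available to a core with more than one dominant harmonic. Neighbouring fragments are separated by a gap, and the ratio of the energies on its two sides tends to $1+\sqrt2$.
\end{abstract}

\section{Introduction}

Oscillons are lumps of a real scalar field that pulsate for many periods before dispersing. They were found in simulations of three-dimensional theories \cite{BM,Gleiser} and owe much of their present interest to cosmology (see \cite{Fodor} for a review). The simplest symmetry-breaking model that supports them is the one-dimensional $\Phi^4$ equation,
\be
\Phi_{tt}-\Phi_{xx}-2\Phi(1-\Phi^2)=0.
\label{phi4}
\ee
Linear waves on its vacua $\Phi=\pm1$ have frequencies above $\omega_0=2$.

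Dashen, Hasslacher and Neveu \cite{DHN} obtained the oscillon of \eqref{phi4} as a formal series for $\omega\to\omega_0$. Segur and Kruskal \cite{SK} identified the radiation that this series misses. A strictly periodic solution is therefore expected to be a standing wave, or nanopteron \cite{Boyd}, with a localised core and small wings that do not decay.

Alexeeva, Barashenkov, Dika and De Sousa \cite{ABDD} continued such waves numerically down to $\omega=0.289\,\omega_0$. The lower envelope $E_{\min}(\omega)$ of their energy-frequency diagram jumps at $\omega_0/2$ and $\omega_0/3$, and they inferred that it breaks at every $\omega_0/n$. They also proposed a variational approximation. This is accurate above $0.6\,\omega_0$, fails below $\omega_0/2$ and has no solutions below $0.417\,\omega_0$. The jump at $\omega_0/2$ has since been observed in three dimensions \cite{BDADZ}.

The rigorous results known to us concern cores with a single dominant harmonic. Lu \cite{Lu} and Gomide, Guardia, Seara and Zeng \cite{GGSZ} constructed nanopterons of this kind for odd nonlinearities. Kowalczyk and Martel \cite{KM1,KM2} studied hypothetical wingless solutions whose energy tends to zero while the period stays bounded. For equation \eqref{phi4} they showed, under an assumption on the amplitude, that such solutions split into distant copies of the oscillon of \cite{DHN}. None of these works produces a discontinuous $E(\omega)$.

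The present study deals with the limit $\omega\to0$. Many overtones of $\omega$ then lie close to $\omega_0$, and a core of small amplitude can involve several of them at once. This makes the fragments
\be
\frac{\omega_0}{n+1}<\omega<\frac{\omega_0}{n}
\label{interval}
\ee
with large $n$ accessible to analysis. Outside narrow layers at the ends of \eqref{interval}, we prove that there are standing waves with fundamental frequency $\omega$ and energy
\be
E=\frac43\sqrt{\omega_0^2-n^2\omega^2}+\frac43\sqrt{\omega_0^2-(n-1)^2\omega^2}+O(n^{-3/2}).
\label{main}
\ee
We also prove that \eqref{main} is the asymptotic form of the lower envelope, in a sense made precise in Section \ref{diagram}, and that a gap separates its consecutive pieces.

The cores of these waves are bound states of two oscillons. Modulated oscillons were interpreted in this way by Blaschke, Roma\'nczukiewicz, S{\l}awi\'nska and Wereszczy\'nski \cite{BRSW1,BRSW2}, on the basis of simulations and formal expansions. The bound states of the nonlinear Schr\"odinger equation that we use go back to \cite{ZS,SY}. The new elements here are their continuation to exactly periodic solutions of \eqref{phi4}, the converse classification, and the resulting diagram.

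The paper is organised as follows. Section \ref{multi} derives the amplitude equation and determines its periodic solutions. In Section \ref{exact} we construct and classify the standing waves, with the longer estimates placed in the Appendices. Section \ref{comparison} compares the outcome with the findings of \cite{ABDD}, and Section \ref{conclusions} contains our conclusions.

\section{Multiscale approach}
\label{multi}

\subsection{Method}

For a solution of period $2\pi/\omega$, we write
\[
\nu\equiv\frac{\omega_0}{\omega}=n+\sigma \quad (0\le\sigma<1),\qquad \epsilon=2\sqrt\omega=\sqrt{8/\nu},
\]
with $n$ an integer, and let $X=\epsilon x$, $\tau=\omega t$, $\Phi=1+\phi$, $\phi=\epsilon u$. Equation \eqref{phi4} becomes
\be
-u_{XX}+\Lambda u+\frac6\epsilon u^2+2u^3=0,\qquad \Lambda=\frac{\partial_\tau^2+\nu^2}{2\nu}.
\label{ueq}
\ee
Angular brackets will denote the average over the period. We write $f_j=\langle fe^{-ij\tau}\rangle$ and $\|f\|=\langle|f|^2\rangle^{1/2}$; both are functions of $X$. The eigenvalues of $\Lambda$ satisfy
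\be
\lambda_j=\frac{\nu^2-j^2}{2\nu},\qquad |\lambda_j|\ge\frac{\bigl|\nu-|j|\bigr|}2,\qquad
\lambda_{n-l}=\sigma+l-\frac{(\sigma+l)^2}{2\nu}.
\label{lam}
\ee
We call a harmonic closed if $\lambda_j>0$ and open if $\lambda_j<0$.

The densities
\[
e=\tfrac12\left[\Phi_t^2+\Phi_x^2+(\Phi^2-1)^2\right],\qquad p=e-(\Phi^2-1)^2
\]
obey $e_t=(\Phi_t\Phi_x)_x$ and $(\Phi_t\Phi_x)_t=p_x$. Hence the mean pressure $P=\langle p\rangle$ does not depend on $x$. In the scaled variables,
\be
\frac{2P}{\epsilon^4}=\|u_X\|^2-\sum_j\lambda_j|u_j|^2-\Bigl\langle\frac4\epsilon u^3+u^4\Bigr\rangle .
\label{P}
\ee
As in \cite{ABDD}, the energy is measured over a finite interval: $E_R=\int_{-R}^Re\,dx$. Its average is
\be
\langle E_R\rangle=2RP+\epsilon\int_{-\epsilon R}^{\epsilon R}\left\langle u^2(2+\epsilon u)^2\right\rangle dX.
\label{ER}
\ee

We seek an approximate solution of \eqref{ueq} in the form
\be
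U=A+\bar A+\epsilon\left(\frac{A^2+\bar A^2}{2}-3|A|^2\right)+\frac{\epsilon^2}{4}(A^3+\bar A^3)+\epsilon^3\tilde U,
\qquad A=\frac{q(X,\tau)}{\sqrt{12}}\,e^{-i\nu\tau}.
\label{U}
\ee
The substitution is carried out with the identity
\be
\Lambda\left(fe^{-im\nu\tau}\right)=\left[\frac{4(1-m^2)}{\epsilon^2}f-imf_\tau+\frac{\epsilon^2}{16}f_{\tau\tau}\right]e^{-im\nu\tau}.
\label{Lf}
\ee
The terms of order $\epsilon^{-1}$ cancel, and so do the $O(1)$ terms with $m=\pm3$. The $O(1)$ terms with $m=\pm1$ cancel if
\be
iq_\tau+q_{XX}+2|q|^2q=0.
\label{NLS}
\ee
The terms of order $\epsilon$ involve only $m=0,\pm2,\pm4$. We remove them by taking for $\tilde U$ the sum of their coefficients, each multiplied by $e^{-im\nu\tau}/[4(m^2-1)]$. What remains is a residual $r=O(\epsilon^2)$, polynomial in $q$, $\bar q$ and their derivatives.

The function \eqref{U} is $2\pi$-periodic in $\tau$ provided
\be
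q(X,\tau+2\pi)=e^{2\pi i\sigma}q(X,\tau).
\label{Floq}
\ee
In that case $\psi=e^{-i\sigma\tau}q$ is periodic, and its harmonics satisfy
\be
-\psi_l''+(\sigma+l)\psi_l=2(|\psi|^2\psi)_l .
\label{psi}
\ee

\subsection{Periodic amplitudes}
\label{periodic}

Let $0\le\sigma\le1$, and let $\psi\in L^\infty_\tau L^2_X\cap L^2_\tau H^1_X$ solve \eqref{psi}. Appendix \ref{AppA} shows that $\psi$ is smooth and decays exponentially with all its derivatives. We may therefore use the following facts of scattering theory \cite{ZS,FT,Yang}.

The scattering data of $q$ include functions $a(\zeta)$ and $b(\zeta)$, with $|a|^2+|b|^2=1$ for real $\zeta$. The function $a$ is analytic in the upper half-plane and tends to 1 at infinity. At a zero $\zeta_l$ of order $d$, the two Jost solutions are proportional modulo $(\zeta-\zeta_l)^d$, with a factor $b_l(\zeta)$ such that $b_l(\zeta_l)\neq0$. The flow \eqref{NLS} preserves $a$ and multiplies $b$ and $b_l$ by $e^{4i\zeta^2\tau}$. The rotation $q\to e^{i\varphi}q$ preserves $a$ and multiplies $b$ and $b_l$ by $e^{-i\varphi}$.

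Condition \eqref{Floq} thus requires $b$ and $b_l$ to be annihilated by
\[
\Delta(\zeta)=e^{2\pi i(4\zeta^2+\sigma)}-1 .
\]
The real zeros of $\Delta$ are isolated. Hence $b\equiv0$, and $a$ has finitely many zeros. Each of these must be a zero of $\Delta$ of at least the same order. In the upper half-plane, $\Delta$ has only simple zeros $\zeta_l=i\eta_l/2$, where
\be
\eta_l=\sqrt{\sigma+l},\qquad l\in\mathbb Z,\quad \sigma+l>0 .
\label{eta}
\ee
Consequently, \emph{$q$ is either zero or a bound state of finitely many solitons, with distinct amplitudes taken from the list \eqref{eta}.}

Denoting by $J$ the set of occupied $l$, the bound state is \cite{ZS,Yang}
\be
q=\sum_{k,l\in J}\gamma_k(\Gamma^{-1})_{kl},\qquad
\Gamma_{kl}=\frac{1+\bar\gamma_k\gamma_l}{\eta_k+\eta_l},\qquad
\gamma_l=e^{\eta_l(X-X_l)+i\eta_l^2\tau+i\theta_l}.
\label{Nsol}
\ee
The real constants $X_l$ and $\theta_l$ parametrise the modulus and phase of $b_l$, and
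\be
\int|q|^2dX=2\sum_{l\in J}\eta_l .
\label{mass}
\ee

Reversing the signs of $X$ and all $X_l$ sends $\gamma_l$ to $1/\bar\gamma_l$ and leaves $q$ unchanged. Reversing the signs of $\tau$ and all $\theta_l$ conjugates $q$. The state with $X_l=\theta_l=0$ therefore satisfies
\be
q(-X,\tau)=q(X,\tau),\qquad q(X,-\tau)=\bar q(X,\tau).
\label{sym}
\ee
We refer to it as the symmetric bound state. For $J=\{0,1\}$ it is given by
\be
\psi=\frac{2\left[\eta_1\cosh(\eta_0X)\,e^{i\tau}-\eta_0\cosh(\eta_1X)\right]}
{\eta_-^2\cosh(\eta_+X)+\eta_+^2\cosh(\eta_-X)-4\eta_0\eta_1\cos\tau},\qquad \eta_\pm=\eta_1\pm\eta_0 .
\label{two}
\ee

\subsection{Nondegeneracy of the bound state}
\label{nondeg}

Let $\delta q$ be a smooth, exponentially decaying solution of \eqref{NLS} linearised about a symmetric bound state. Assume that $\delta q$ satisfies \eqref{Floq} and \eqref{sym}. The associated variations of the scattering data obey
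\[
\Delta(\zeta)\,\delta b(\zeta)=0,\qquad \Delta'(\zeta_l)\,\delta\zeta_l=0,
\]
so that $\delta b\equiv0$ and $\delta\zeta_l=0$. When the zeros of $a$ are simple and nonreal, the squared eigenfunctions are complete \cite{Kaup,Yang}; that is, a decaying perturbation is determined by $\delta b$, $\delta\zeta_l$ and $\delta b_l$. Hence $\delta q$ is a real combination of $\partial q/\partial X_l$ and $\partial q/\partial\theta_l$.

The derivatives $\partial q/\partial X_l$ are odd in $X$. The derivatives $\partial q/\partial\theta_l$ are even in $X$ but change sign under the second symmetry in \eqref{sym}. Neither can contribute, and so $\delta q=0$.

\section{Exact standing waves}
\label{exact}

\subsection{Existence}
\label{existence}

We fix a finite set $J\subset\{0,1,2,\dots\}$ and a number $0<\delta<\frac12$. Let $\kappa=\frac12\sqrt\delta$ and $X_*=\frac2\kappa\ln\frac1\epsilon$. In this subsection and in Appendix \ref{AppB}, $q$ is the symmetric bound state, and the constants $C$ depend only on $J$ and $\delta$.

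\medskip\noindent
\emph{For all sufficiently large $n$ and all $\sigma\in[\delta,1-\delta]$, equation \eqref{phi4} has a smooth $2\pi/\omega$-periodic solution on the whole line, even in $x$ and $t$ and continuous in $\omega$, of the form}
\be
\Phi=1+\frac{\epsilon}{\sqrt3}\,\re\bigl(qe^{-2it}\bigr)+\frac{\epsilon^2}{12}\left[\re\bigl(q^2e^{-4it}\bigr)-3|q|^2\right]+\varrho,
\qquad \sup_x\|\varrho\|\le C\epsilon^3,
\label{wave}
\ee
\emph{where $q=q(\epsilon x,\omega t)$. Its pressure is $O(\epsilon^8)$. For all $t$ and all $R\ge X_*/\epsilon$,}
\be
E_R=\frac43\sum_{l\in J}\sqrt{\omega_0^2-(n-l)^2\omega^2}+O(\epsilon^3+\epsilon^6R).
\label{EJ}
\ee

\medskip
To prove this, we truncate the nonlinearity, solve the truncated equation in a space of slowly growing functions, and use the conserved pressure to remove the truncation. Wings have been controlled by a spatial conservation law before, in \cite{GS,Lu}.

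Setting $u=U+v$ in \eqref{ueq} gives
\be
\mathcal Lv=-r-Q(v),\qquad \mathcal L=L_0+\frac{12}\epsilon U+6U^2,\qquad Q(v)=\Bigl(\frac6\epsilon+6U\Bigr)v^2+2v^3,
\label{veq}
\ee
where $L_0=-\partial_X^2+\Lambda$. We measure a function $w$ at the point $X$ by
\[
\cN[w]^2=\sum_j\left(|w_j'|^2+|\lambda_j||w_j|^2\right)=\cN_c^2+\cN_o^2,
\]
with $\cN_c$ and $\cN_o$ collecting the closed and open harmonics. Since $|\lambda_j|\ge\kappa^2$ and $\sum|\lambda_j|^{-1}\le C\ln n$,
\be
\|w\|\le C\cN[w],\qquad \max_\tau|w|\le C\sqrt{\ln n}\;\cN[w].
\label{sup}
\ee
The bound state and its derivatives are $O(e^{-\kappa|X|})$. Together with \eqref{Lf}, this gives $\cN[U]\le Ce^{-\kappa|X|}$ and $\|r\|\le C\epsilon^2e^{-\kappa|X|}$.

Let $\cF$ and $\cW\subset\cF$ be the spaces of real functions, even in $X$ and $\tau$, with the norms
\be
|f|_\cF^2=\int e^{-\kappa|X|}\|f\|^2dX,\qquad |w|_\cW=|L_0w|_\cF+\cN_o[w](0).
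\label{norms}
\ee
The operator $L_0$ has a right inverse $G:\cF\to\cW$. With $k_j=|\lambda_j|^{1/2}$, it acts on the closed and open harmonics by
\be
\frac1{2k_j}\int e^{-k_j|X-X'|}f_j\,dX'\qquad\text{and}\qquad-\frac1{k_j}\int_0^X\sin k_j(X-X')\,f_j\,dX',
\label{G}
\ee
respectively. Any $w\in\cW$ differs from $GL_0w$ by free oscillations in the open harmonics. Hence, for $X\ge X_1\ge0$,
\be
\cN_c(X)\le\int e^{-\kappa|X-X'|}\|L_0w\|\,dX',\qquad
\cN_o(X)\le\cN_o(X_1)+\int_{X_1}^X\|L_0w\|\,dX'.
\label{Nco}
\ee
In particular, the $L^2$ and $L^\infty$ norms of $e^{-\kappa|X|/2}\cN[w]$ are at most $C|w|_\cW$.

The potential in $\mathcal L$ is of order $1/\epsilon$. In Appendix \ref{AppB} we remove its large part by a substitution $v=(1+S)w$, where $S$ acts on the $\tau$-dependence at each $X$, and prove that
\be
\cN[Sw]\le Ce^{-\kappa|X|}\cN[w],\qquad \int\|\mathcal L(1+S)w-L_0w\|\,dX\le C|w|_\cW .
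\label{Sprop}
\ee
We also show there that $\mathcal L(1+S)$ has a right inverse $\mathcal R:\cF\to\cW$ of norm at most $C$. At $X=0$, the function $\mathcal Rf$ is a trigonometric polynomial in $\tau$.

Let $\tilde Q(w)$ be the value of $Q$ at $\min\{1,\epsilon^{3/2}/\cN[w]\}\,(1+S)w$. The radial projection onto a ball in a Hilbert space does not increase distances. By \eqref{sup} and \eqref{Sprop}, we therefore have at each $X$
\[
\|\tilde Q(w)-\tilde Q(\hat w)\|\le\vartheta\,\cN[w-\hat w],\qquad \vartheta=C\sqrt{\epsilon\ln n}\to0 .
\]
The map $f\mapsto-r-\tilde Q(\mathcal Rf)$ is then a contraction of $\cF$. It is continuous in $\sigma$ for each $f$, and so its fixed point is continuous in $\sigma$. The corresponding $w=\mathcal Rf$ has $|w|_\cW\le C\epsilon^2$, and \eqref{Sprop} yields
\be
\|L_0w\|\le\alpha(X)+\vartheta\,\cN[w],\qquad\int\alpha\,dX\le C\epsilon^2 .
\label{L0w}
\ee

It remains to show that the truncation never operates. Suppose that $\cN_o[w]\le M$ on some interval $[0,X_1]$, with $M\ge\epsilon^2$. The quantity
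\[
\tilde M=\sup_{X\ge0}\;\cN[w](X)\,e^{-\frac\kappa2\max(X-X_1,0)}
\]
is finite, and \eqref{Nco} and \eqref{L0w} give $\tilde M\le M+C\epsilon^2+C\vartheta\tilde M$. Therefore
\be
\cN[w]\le CM,\qquad \cN_c[w]\le C(\epsilon^2+\vartheta M)\qquad\text{on }[0,X_1].
\label{boot}
\ee

First we take $X_1=X_*$ and $M=\epsilon^2+\max_{[0,X_*]}\cN_o$. Equations \eqref{Nco}, \eqref{L0w} and \eqref{boot} give $M\le C\epsilon^2+C\vartheta X_*M$. Since $\vartheta X_*\to0$, we obtain $\cN[w]\le C\epsilon^2$ on $[0,X_*]$. For $X\ge X_*$ we have
\be
\cN[u-w]=\cN[U+Sw]\le C\epsilon^2(1+\cN[w]).
\label{uw}
\ee
Evaluating \eqref{P} at $X_*$ now shows that $|P|\le C\epsilon^8$.

Next, let $M=C_1\epsilon^2$ with a large $C_1$, and suppose that $\cN_o[w]$ first reaches $M$ at a point $X_1>X_*$. By \eqref{boot}, the truncation is inactive on $[0,X_1]$ when $n$ is large. On this interval $u$ solves \eqref{ueq}, a semilinear wave equation with $X$ in the role of time. Its data at $X=0$ are smooth, so $u$ is smooth and $P$ is conserved. At $X_1$, equations \eqref{P} and \eqref{sup} give
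\[
\cN_o[u]^2\le\frac{2P}{\epsilon^4}+\cN_c[u]^2+C\vartheta\,\cN[u]^2 .
\]
In view of \eqref{boot} and \eqref{uw}, this implies $M^2\le C\epsilon^4+C\vartheta M^2$, with $C$ independent of $C_1$. That is impossible for large $C_1$ and $n$. Hence $\cN[w]\le C\epsilon^2$ on the whole line, and \eqref{wave} follows.

Finally, we substitute $u=U+v$ in \eqref{ER}. The $O(\epsilon)$ part of the integrand consists of odd powers of $e^{in\tau}$ multiplied by smooth functions, and its average is smaller than any power of $1/n$. The same holds for $\langle A^2\rangle$. The integrand is thus $\frac23\|q\|^2+O(\epsilon^2e^{-\kappa|X|}+\epsilon^4)$, and \eqref{mass} gives
\[
\langle E_R\rangle=\frac43\,\epsilon\sum_{l\in J}\eta_l+O(\epsilon^3+\epsilon^6R).
\]
At $x=\pm R$ we have $\|\Phi_t\|\le C\epsilon^3$ and $\|\Phi_x\|\le C\epsilon^4$, so $E_R$ varies only by $O(\epsilon^5)$ over the period $8\pi/\epsilon^2$. Since $\omega_0^2-j^2\omega^2=\epsilon^2\lambda_j$, equation \eqref{EJ} follows from \eqref{lam}.

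\subsection{Completeness}
\label{completeness}

We now turn to arbitrary standing waves, by which we mean smooth $2\pi/\omega$-periodic solutions of \eqref{phi4} on $[-R,R]$. No symmetry or boundary condition is assumed, and we write $E=\max_tE_R$. Consider a sequence of such waves with
\be
\omega\to0,\qquad\sigma\to\sigma_*\in[0,1],\qquad\epsilon R\to\infty,\qquad E=O(\epsilon),\qquad RP\le\mathrm{const}\cdot\epsilon^3 .
\label{hyp}
\ee
The last condition says that the wings are thin. For the boundary-value problem of \cite{ABDD}, where $\Phi(\pm R,t)=1$, we have $P=\frac12\langle\Phi_x^2(R,t)\rangle$, and the condition bounds the slope at the wall.

\medskip\noindent
\emph{After passing to a subsequence, and replacing $\Phi$ with $-\Phi$ if necessary, there is a $\psi$ such that for every $D>0$}
\be
\int_{-D}^D\Bigl\|u-\frac1{\sqrt3}\re\bigl(\psi e^{-in\tau}\bigr)\Bigr\|^2dX\to0,\qquad
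\frac{\langle E_{D/\epsilon}\rangle}{\epsilon}\to\frac23\int_{-D}^D\|\psi\|^2dX .
\label{conv}
\ee
\emph{The function $q=e^{i\sigma_*\tau}\psi$ is either zero or a bound state \eqref{Nsol} with $\eta_l=\sqrt{\sigma_*+l}$.}

\medskip
In Appendix \ref{AppC} we prove \eqref{conv} and show that $\psi$ solves \eqref{psi}, with $\sigma=\sigma_*$, in the class $L^\infty_\tau L^2_X\cap L^2_\tau H^1_X$. The last assertion is then the result of Section \ref{periodic}. By \eqref{mass}, the energy of the core is asymptotically quantised: it can only take the values $\frac43\epsilon\sum_{l\in J}\eta_l$. For $0<\sigma_*<1$, Section \ref{existence} shows that all these values occur.

\subsection{Energy-frequency diagram}
\label{diagram}

A set $J=\{l\}$ gives the ordinary oscillon of frequency $(n-l)\omega$, followed over $n-l$ of its periods. It belongs to the first fragment of the diagram and should not be counted again. Requiring the minimal period to be $2\pi/\omega$ would not be enough to exclude it, since an arbitrarily weak wing can change the minimal period. We place the requirement on the core instead.

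Fix a small $\mu>0$ and any $R=R(\omega)$ with $\epsilon^{-1}\ln^2\epsilon\le R\le\epsilon^{-3}$. We define $E_{\min}(\omega)$ as the infimum of $E$ over the standing waves satisfying
\be
RP\le\frac{\epsilon^3}\mu,\qquad\int_{|X|\le1/\mu}|u_j|^2dX\ge\mu\quad\text{for at least two }j>0 .
\label{class}
\ee

The wave \eqref{wave} with $J=\{0,1\}$ meets these conditions if $\mu$ is small enough for the given $\delta$. Indeed, by \eqref{two},
\[
\psi(0,\tau)=\frac1{\eta_1e^{-i\tau}-\eta_0}=\frac{e^{i\tau}}{\eta_1}+\frac{\eta_0\,e^{2i\tau}}{\eta_1^2}+\dots,
\]
so the core contains the harmonics $n-1$ and $n-2$. These are coprime, which also shows that $\omega$ is the true fundamental frequency. The energy of this wave is \eqref{main}, and it bounds $E_{\min}$ from above.

For the lower bound, take any sequence of waves satisfying \eqref{class}, with $\omega\to0$ and $E=O(\epsilon)$. By \eqref{conv}, the limit $\psi$ of a subsequence has at least two nonzero harmonics. A single soliton has only one, so $J$ has at least two elements. Letting $D\to\infty$ in \eqref{conv} gives $\liminf E/\epsilon\ge\frac43(\sqrt{\sigma_*}+\sqrt{1+\sigma_*})$. We have thus determined the envelope.

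\medskip\noindent
\emph{For each $\delta$ and each sufficiently small $\mu$, and uniformly in $\sigma\in[\delta,1-\delta]$,}
\be
E_{\min}(\omega)=\frac83\sqrt\omega\left(\sqrt\sigma+\sqrt{1+\sigma}\right)[1+o(1)]\quad\text{as }n\to\infty,\qquad\sigma=\frac{\omega_0}\omega-n .
\label{Emin}
\ee

\medskip
All fragments therefore have the same limiting shape, with the energy growing as $\omega$ decreases. When $\omega$ is raised through $\omega_0/n$, the fractional part $\sigma$ switches from 0 to 1. Taking $n\to\infty$ and then $\delta\to0$, the energies on the two sides of $\omega_0/n$ satisfy
\be
\frac{E_{\rm right}}{E_{\rm left}}\to1+\sqrt2,\qquad \sqrt n\,(E_{\rm right}-E_{\rm left})\to\frac{16}3 .
\label{jump}
\ee

One might suspect that a steep arc joins the fragments inside the omitted end layers. This can be ruled out, because Section \ref{completeness} includes $\sigma_*=0$ and $\sigma_*=1$. Call a wave localised if $RP\le\epsilon^3/\mu$ and its mean energy in $|X|\le1/\mu$ is at least $0.95E$. Then, \emph{for large $n$, there are no localised waves in the window}
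\be
\Bigl|\frac{\omega_0}\omega-n\Bigr|\le0.01,\qquad1.2\le\frac{3E}{4\epsilon}\le1.4 .
\label{gap}
\ee
Indeed, a sequence of such waves would produce a bound state with $1.14\le\sum\eta_l\le1.4$. For these frequencies, however, the sum is either at most $\sqrt{0.01}+\sqrt{1.01}<1.11$ or at least $\sqrt{1.99}>1.41$.

For small $\mu$, the two adjacent fragments consist of localised waves. They reach the edges of the frequency strip in \eqref{gap} at $3E/4\epsilon\approx1.105$ and $2.406$, on opposite sides of the window. No continuous family of localised waves can connect them within the strip.

\section{Exact solution vs numerical and variational results}
\label{comparison}

Several features seen numerically in \cite{ABDD} for $n\le3$ can be read off our formulas for large $n$. The energy grows towards the low-frequency end of each fragment and jumps upward when $\omega$ is raised through $\omega_0/n$. The fundamental harmonic gives way to the overtones. The core also has several humps: at $\tau=0$, the function \eqref{two} has a positive central peak between two negative lobes.

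The origin of the jump is different, however. Ref.~\cite{ABDD} attributes the first two jumps to the thickening of the wings when a radiation channel opens. In our solutions the wings carry an energy $O(\epsilon^6R)$, which is negligible against the $O(\epsilon)$ jump \eqref{jump}. What changes is the core. Just below $\omega_0/n$, its constituents have the frequencies $n\omega$ and $(n-1)\omega$. Just above, $n\omega$ belongs to the continuum, and the cheapest pair is $(n-1)\omega$ and $(n-2)\omega$.

The trial function of \cite{ABDD} has a single width and contains the harmonics 0, 1 and 2, so it cannot represent a core of this kind. The explicit part of \eqref{wave} keeps its three-term structure, with the $\mathrm{sech}$ profile replaced by \eqref{two}. It has no adjustable parameters, and its relative error is $O(1/n)$ in both the field and the energy. The energy of the core tends to zero with $\omega$. The breakup into a kink-antikink pair, which \cite{ABDD} observed at low frequencies and which requires $E\ge8/3$, is therefore out of its reach.

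Our estimates do not say how large $n$ has to be. They do not show that the numerical branches with $n=2$ and $3$ belong to the family constructed here. Nor do they address the steep rise of the energy reported just above $\omega_0/2$ and $\omega_0/3$.

\section{Concluding remarks}
\label{conclusions}

We have extended the energy-frequency diagram of the $\Phi^4$ oscillon from three numerical fragments to an infinite sequence accumulating at $\omega=0$. In this limit, periodicity forces the core to be a bound state of small oscillons whose frequencies are distinct multiples of $\omega$. Every finite choice of near-threshold multiples is realised by an exact solution. The two highest multiples below $\omega_0$ give the envelope \eqref{Emin}, which breaks each time one of them enters the continuum.

Some questions remain open. The classification, the lower bound and the gap \eqref{gap} hold for any boundary conditions, including those of \cite{ABDD}. The waves that attain the bound live on the whole line, and satisfy $\Phi(\pm R,t)=1$ only up to their $O(\epsilon^3)$ wings. Imposing this condition exactly leads to a small-divisor problem, related to the spikes in the numerical diagram, which we have not solved. We have not determined the stability of the waves either.

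\appendix

\section{Appendix: Decay of periodic amplitudes}
\label{AppA}

Let $\psi\in L^\infty_\tau L^2_X\cap L^2_\tau H^1_X$ solve \eqref{psi}. By the Gagliardo--Nirenberg inequality, $g=\|\,|\psi|^3\|$ belongs to $L^2_X$. Multiplying \eqref{psi} by $\bar\psi_l$ and integrating shows that $\sum|\sigma+l|\int|\psi_l|^2dX<\infty$. Multiplying by $\bar\psi_l'$ and summing the real parts shows that the two sides of
\be
\|\psi_X\|^2+\langle|\psi|^4\rangle=\sum_l(\sigma+l)|\psi_l|^2
\label{zeroP}
\ee
differ by a constant. Both sides are integrable, so the constant is zero.

Let $\beta^2$ be the sum of the terms with $\sigma+l>0$ in \eqref{zeroP}, and let $\eta$ be the smallest of the numbers \eqref{eta}. Solving for the closed harmonics gives
\be
\beta(X)\le\int e^{-\eta|X-X'|}g(X')\,dX' .
\label{beta}
\ee
Hence $\beta$ is bounded and tends to zero at infinity. By \eqref{zeroP}, $\|\psi\|^2\le\beta$ and $\sum|\sigma+l||\psi_l|^2\le2\beta^2$. It follows that $\|\psi\|^2_{H^{1/2}_\tau}\le C\beta$ and, by the Sobolev embedding, $g\le C\beta^{3/2}$.

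Thus $g=o(\beta)$ at infinity. Multiply \eqref{beta} by $\min(e^{\eta|X|/2},L)$ and take the supremum. The contribution of large $|X'|$ is absorbed by the left-hand side, and the rest is bounded independently of $L$. Therefore $\beta$ and $\|\psi\|_{H^{1/2}_\tau}$ decay exponentially.

A square-integrable solution of $-y''-k^2y=f$ with exponentially decaying $f$ is
\[
y=-\int_X^{\pm\infty}\frac{\sin k(X'-X)}k\,f(X')\,dX',
\]
where either sign may be taken, and $k=0$ is included as a limit. For large $|l|$, both this kernel and that of the closed harmonics are $O(|l|^{-1/2})$. So if the right-hand side of \eqref{psi} decays exponentially in $H^s_\tau$, then $\psi$ does so in $H^{s+1/2}_\tau$. A product of three $H^{1/2}$ functions lies in $H^{1/4}$, and $H^s$ is an algebra for $s>\frac12$. Iteration gives the decay of all $\tau$-derivatives, and the equation then controls the $X$-derivatives. The same iteration applies to square-integrable solutions of the linearised equation.

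\section{Appendix: Linearised operator}
\label{AppB}

The operator $S$ is a normal-form transformation in the spirit of \cite{Shatah}. Let $\hat y=-i\nu^{-1}\partial_\tau$, with eigenvalues $y=j/\nu$. Call a harmonic low if $|j|<3n/4$. We set $s(y)=0$ on the low harmonics and $s(y)=3/(1-2y)$ on the others, and define
\[
S=\epsilon\left[A\,s(\hat y)+\bar A\,s(-\hat y)\right].
\]
This operator preserves reality and both parities. Since $(1+|y|)|s(y)|\le C$ and $|\lambda_j|\le4\epsilon^{-2}(1+y^2)$, the first bound in \eqref{Sprop} holds.

We have $[\Lambda,A]=4\epsilon^{-2}A(2\hat y-1)+c_1+c_2\hat y$, where $c_{1,2}$ are functions bounded by $Ce^{-\kappa|X|}$. The commutator $[\Lambda,S]$ therefore cancels the term $\frac{12}\epsilon(A+\bar A)$ of $\mathcal L$ on all but the low harmonics. Using
\[
L_0Sw=SL_0w+[\Lambda,S]w-2S_Xw_X-S_{XX}w,
\]
we obtain $\mathcal L(1+S)=L_0+W+\mathcal Z$, where
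\begin{gather}
W=12(A-\bar A)^2+\frac{12}\epsilon(A+\bar A)S,\qquad\|Ww\|\le Ce^{-\kappa|X|}\|w\|,\label{W}\\
\|\mathcal Zw\|\le C\epsilon\,e^{-\kappa|X|}\left(\|L_0w\|+\cN[w]+\epsilon^{-2}\|w_{\rm low}\|\right).\nonumber
\end{gather}
The low harmonics have $\lambda_j\ge\epsilon^{-2}$, so \eqref{G} gives $|w_{\rm low}|_\cF\le C\epsilon^2|w|_\cW$. Hence $\mathcal Z:\cW\to\cF$ has norm $O(\epsilon)$. The second bound in \eqref{Sprop} follows by the Cauchy--Schwarz inequality.

Next, let $w=he^{-in\tau}+\mathrm{c.c.}$, where $h$ contains only harmonics with $|l|\le K\equiv\lfloor n^{1/4}\rfloor$. Since $s(-1)=1$ and $s(1)=-3$, equations \eqref{lam} and \eqref{W} give
\be
(L_0+W)w=\left[(H+V)h\right]e^{-in\tau}+2\psi^2h\,e^{-3in\tau}+\mathrm{c.c.}+O(K^2/n)\|h\|,
\label{near}
\ee
where
\[
H=-\partial_X^2-i\partial_\tau+\sigma,\qquad Vh=-4|\psi|^2h-2\psi^2\bar h .
\]
The operator $H+V$ is the linearisation of \eqref{psi}.

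Define $\cF'$ and $\cW'$ as in \eqref{norms}, for complex functions that are even in $X$ and have real Fourier coefficients, with $H$ and $\sigma+l$ in place of $L_0$ and $\lambda_j$. The operator $H:\cW'\to\cF'$ has a bounded right inverse of the form \eqref{G}. The operator $V:\cW'\to\cF'$ is compact, because $\psi$ decays while the $\cW'$ norm controls one $X$-derivative and half a $\tau$-derivative. Hence the range of $H+V$ is closed.

If $z$ is orthogonal to this range, then $e^{-\kappa|X|}z$ is a square-integrable weak solution of $(H+V)h=0$. By Appendix \ref{AppA}, it is smooth and decays exponentially. By Section \ref{nondeg}, it vanishes. Thus $H+V$ is onto. It depends continuously on $\sigma\in[\delta,1-\delta]$, so it has a right inverse that is continuous in $\sigma$ and uniformly bounded.

We can now construct $\mathcal R$. Let $\Pi$ project onto the harmonics with $\bigl||j|-n\bigr|\le K$. Given $f\in\cF$, write $\Pi f=ge^{-in\tau}+\mathrm{c.c.}$ and solve $(H+V)h=g$. Let $h^K$ be the part of $h$ with $|l|\le K$, and put
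\[
\hat w=h^Ke^{-in\tau}+\mathrm{c.c.},\qquad\mathcal R_0f=\hat w+G(1-\Pi)(f-W\hat w).
\]
Then $|\mathcal R_0f|_\cW\le C|f|_\cF$, and
\be
(L_0+W)\mathcal R_0f-f=\Pi\left[(L_0+W)\hat w-f\right]+WG(1-\Pi)(f-W\hat w).
\label{err}
\ee

The harmonics removed by $\Pi$ have $|\lambda_j|\ge K/2$, so the last term is $O(K^{-1/2})|f|_\cF$. Likewise, $|h-h^K|_{\cF'}=O(K^{-1/2})|f|_\cF$. Since $\psi$ is smooth, only the first term of \eqref{near} contributes to the harmonics near $-n$, up to $O(K^2/n)$. Its part with $|l|\le K$ is $g+[V(h^K-h)]^K$. The right-hand side of \eqref{err} is therefore $O(K^{-1/2}+K^2/n)|f|_\cF$.

Consequently $\mathcal L(1+S)\mathcal R_0=1+O(n^{-1/8})$ on $\cF$, and the required right inverse is
\[
\mathcal R=\mathcal R_0\left[\mathcal L(1+S)\mathcal R_0\right]^{-1}.
\]
For fixed $n$, each step of the construction is strongly continuous in $\sigma$. The open harmonics in the range of $G$ vanish at $X=0$, so $\mathcal Rf$ has finitely many harmonics at that point.

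\section{Appendix: Low-frequency limit of standing waves}
\label{AppC}

Here the constants depend on those in \eqref{hyp}. The integrals $\int|\Phi_x||\Phi^2-1|\,dx$ and $\int(\Phi^2-1)^2dx$ tend to zero, so $\Phi$ stays uniformly close to one of the vacua. We may assume that $\max|\phi|\to0$. The energy bound then gives $\int u^2dX\le C$ for every $\tau$.

We first bound the gradient. The argument adapts that of \cite{KM2}, with their dominant harmonic replaced by a band of harmonics. Let $\chi(X)=\chi_0(X/\epsilon R)$, where $\chi_0$ is a smooth cutoff supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. Write $u=u^b+u^f$, where $u^b$ contains the band $\frac34\nu<|j|<\frac54\nu$, and set
\[
Y^2=\int\chi^2\|u_X\|^2dX,\qquad Z^2=\int\chi^2\langle u^4\rangle dX,\qquad F^2=\int\chi^2\|u^f\|^2dX .
\]
The inequality $\max_X(\chi u)^2\le\int|\chi u\,(\chi u)_X|\,dX$ gives $Z^2\le C(1+Y)$.

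Outside the band, $|\lambda_j|\ge\epsilon^{-2}$. Multiply the $j$-th harmonic of \eqref{ueq} by $\chi^2\bar u_j\,\mathrm{sgn}\,\lambda_j$, integrate, and sum over these $j$. The result is $\epsilon^{-2}F^2\le Y^2+C+7\epsilon^{-1}ZF$, whence
\be
F\le C\epsilon(1+Y+Z).
\label{F}
\ee
Multiplying \eqref{ueq} by $u$, averaging and adding \eqref{P} gives the virial identity
\be
2\|u_X\|^2=\frac{2P}{\epsilon^4}+\frac12\langle u^2\rangle_{XX}-\frac2\epsilon\langle u^3\rangle-\langle u^4\rangle .
\label{vir}
\ee
No three frequencies of the band add up to zero. Hence $\langle(u^b)^3\rangle=0$ and
\[
\langle u^3\rangle=\left\langle u^f\left[u^2+uu^b+(u^b)^2\right]\right\rangle .
\]
Projections onto intervals of harmonics are uniformly bounded in $L^4_\tau$ (the M.~Riesz theorem), so $|\int\chi^2\langle u^3\rangle dX|\le CFZ$. Integrating \eqref{vir} against $\chi^2$, and using \eqref{F} and the bound on $RP$, we obtain $Y^2\le C(1+Y)^{3/2}$. Thus $Y$ and $Z$ are bounded, and $F=O(\epsilon)$.

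Next, we eliminate the large quadratic term from \eqref{ueq}. Equation \eqref{phi4} implies
\[
\tfrac12(\partial_t^2-\partial_x^2)\phi^2=2e-2\phi_x^2-8\phi^2-10\phi^3-3\phi^4,\qquad e_{tt}=p_{xx}.
\]
Taking the $j$-th harmonic, with $j\omega=2y$, and eliminating $e_j$ gives
\[
(8-2y^2)(\phi^2)_j=-\left(10\phi^3+3\phi^4+2\phi_x^2\right)_j+\tfrac12\partial_x^2\left(\phi^2-y^{-2}p\right)_j .
\]
Let $j$ belong to the band, and integrate this against a fixed test function $\xi(X)$. We have $Y,Z\le C$ and $\int(\phi^2+|p|)\,dX\le C\epsilon^2$. All terms on the right except the cubic one are therefore $O(\epsilon^4)$, and
\be
-u_j''+\lambda_ju_j=\left(\frac{30}{4-y^2}-2\right)(u^3)_j+O(\epsilon)
\label{red}
\ee
in the sense of distributions, uniformly over the band.

In particular, $|\int u_j\xi\,dX|\le C_\xi/|\lambda_j|$. For a bounded interval $I$ and any $\alpha>0$, the compactness of the embedding $H^1(I)\subset L^2(I)$ provides finitely many test functions $\xi_i$ such that
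\[
\int_I|f|^2dX\le\alpha\int_I\left(|f|^2+|f'|^2\right)dX+\sum_i\Bigl|\int f\xi_i\,dX\Bigr|^2
\]
for all $f$. We apply this to the harmonics of the band and use $F=O(\epsilon)$ for the others. By \eqref{lam}, for any $K\ge1$,
\be
\sum_{||j|-n|>K}\int_I|u_j|^2dX\le C\alpha+\frac{C_{\alpha,I}}K+C\epsilon^2 .
\label{tail}
\ee

Along a subsequence, $\sqrt{12}\,ue^{in\tau}$ converges weakly on bounded sets to some $\psi\in L^\infty_\tau L^2_X\cap L^2_\tau H^1_X$. Each harmonic $\sqrt{12}\,u_{l-n}$ is locally bounded in $H^1$ and so converges to $\psi_l$ locally uniformly. Together with \eqref{tail}, this proves the first limit in \eqref{conv}. The second follows from \eqref{ER}, since $2R|P|\le E$ implies $P=o(\epsilon^2)$.

The bound on $Z$ upgrades the first limit in \eqref{conv} to local convergence in $L^3$. By the Riemann--Lebesgue lemma, $(u^3)_{l-n}\to3\cdot12^{-3/2}(|\psi|^2\psi)_l$. For $j=l-n$, the coefficient of $(u^3)_j$ in \eqref{red} tends to 8 and $\lambda_j\to\sigma_*+l$. The limit of \eqref{red} is therefore equation \eqref{psi}.

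\begin{thebibliography}{99}

\bibitem{BM} I.~L.~Bogolyubsky and V.~G.~Makhankov, JETP Lett. {\bf 24} (1976) 12.

\bibitem{Gleiser} M.~Gleiser, Phys. Rev. D {\bf 49} (1994) 2978.

\bibitem{Fodor} G.~Fodor, \emph{A review on radiation of oscillons and oscillatons}, arXiv:1911.03340.

\bibitem{DHN} R.~F.~Dashen, B.~Hasslacher and A.~Neveu, Phys. Rev. D {\bf 11} (1975) 3424.

\bibitem{SK} H.~Segur and M.~D.~Kruskal, Phys. Rev. Lett. {\bf 58} (1987) 747.

\bibitem{Boyd} J.~P.~Boyd, Nonlinearity {\bf 3} (1990) 177.

\bibitem{ABDD} N.~V.~Alexeeva, I.~V.~Barashenkov, A.~Dika and R.~De Sousa, \emph{The energy-frequency diagram of the (1+1)-dimensional $\Phi^4$ oscillon}, arXiv:2404.01028.

\bibitem{BDADZ} I.~V.~Barashenkov, R.~De Sousa, N.~V.~Alexeeva, A.~Dika and E.~V.~Zemlyanaya, \emph{Dispersion of three-dimensional oscillons: a standing-wave perspective}, arXiv:2610.26281.

\bibitem{Lu} N.~Lu, \emph{Small generalized breathers with exponentially small tails for Klein-Gordon equations}, arXiv:1307.6387.

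\bibitem{GGSZ} O.~M.~L.~Gomide, M.~Guardia, T.~M.~Seara and C.~Zeng, Invent. Math. {\bf 240} (2025) 661, arXiv:2107.14566.

\bibitem{KM1} M.~Kowalczyk and Y.~Martel, \emph{Asymptotic analysis of small energy breathers for the nonlinear Klein-Gordon equation}, arXiv:2511.20553.

\bibitem{KM2} M.~Kowalczyk and Y.~Martel, \emph{Asymptotic analysis of breathers of the $\phi^4$ equation near the constant solution}, arXiv:2612.39696.

\bibitem{BRSW1} F.~Blaschke, T.~Roma\'nczukiewicz, K.~S{\l}awi\'nska and A.~Wereszczy\'nski, \emph{Amplitude modulations and resonant decay of excited oscillons}, arXiv:2403.00443.

\bibitem{BRSW2} F.~Blaschke, T.~Roma\'nczukiewicz, K.~S{\l}awi\'nska and A.~Wereszczy\'nski, \emph{Oscillons from $Q$-balls through renormalization}, arXiv:2410.24109.

\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Sov. Phys. JETP {\bf 34} (1972) 62.

\bibitem{SY} J.~Satsuma and N.~Yajima, Prog. Theor. Phys. Suppl. {\bf 55} (1974) 284.

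\bibitem{FT} L.~D.~Faddeev and L.~A.~Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer (1987).

\bibitem{Yang} J.~Yang, \emph{Nonlinear Waves in Integrable and Nonintegrable Systems}, SIAM (2010), chapter 2.

\bibitem{Kaup} D.~J.~Kaup, J. Math. Anal. Appl. {\bf 54} (1976) 849.

\bibitem{GS} M.~D.~Groves and G.~Schneider, Commun. Math. Phys. {\bf 219} (2001) 489.

\bibitem{Shatah} J.~Shatah, Commun. Pure Appl. Math. {\bf 38} (1985) 685.

\end{thebibliography}

\end{document}
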